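\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ISi}{\mathsf{I}\Sigma}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\Ready}{\mathsf{Ready}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Fire}{\mathsf{Fire}}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\lp}{\leqslant^{+}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The degrees of relative provability\\ depend on the underlying theory}
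\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andrews, Cai, Diamondstone, Lempp and Miller asked whether the lattice $\cP_T$ of true $\Pi_2$-sentences modulo $T$-provable equivalence depends on the theory $T$. We show that it does. If $T$ proves uniform $\Sigma_2$-reflection for $S$, then there is no isomorphism, effective or not, between $\cP_T$ and $\cP_S$. In particular, the lattices of $\ISi_1, \ISi_2, \dots, \PA$, second order arithmetic and $\ZF$ are pairwise non-isomorphic. We also classify the lattices $\cP_T$ up to computable isomorphism. It follows that $\cP_T$ is isomorphic to each of its upper cones, and that its isomorphism type neither determines nor is determined by the provably total computable functions of $T$.
\end{abstract}

\section{Introduction}

The \emph{degrees of relative provability} were introduced by Cai \cite{Cai12} to compare total algorithms by the difficulty of proving their totality. One algorithm is below another if a fixed theory $T$ proves that the totality of the second implies the totality of the first. Up to provable equivalence, totality statements for total algorithms are the same as true $\Pi_2$-sentences. So the resulting structure $\cP_T$ consists of the true $\Pi_2$-sentences modulo $T$-provable equivalence, with stronger sentences placed higher. It is a distributive lattice with a least element. It was studied in depth by Andrews, Cai, Diamondstone, Lempp and Miller \cite{ACDLM}.

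For any algebraic structure built from the sentences of a theory, a basic question is how much of the theory it remembers. The Lindenbaum algebra remembers nothing: by a theorem of Pour-El and Kripke \cite{PK67}, these algebras are computably isomorphic for all reasonable theories. The situation changes when the provability operator is added. Shavrukov proved that the diagonalizable algebras of $\PA$ and $\ZF$ are not isomorphic \cite{Shav93}, and that the algebras of two theories are isomorphic if the theories verifiably agree on boolean combinations of $\Sigma_1$-sentences \cite{Shav97}. The non-isomorphism theorem was sharpened by Adamsson and then by Kolmakov \cite{Kol24}. Kolmakov showed in particular that it suffices for one theory to prove, verifiably, local $\Sigma_1$-reflection for the other.

For $\cP_T$ the corresponding problem was posed in \cite[Question 10.9]{ACDLM}: to what extent does $\cP_T$ depend on $T$, and are these lattices isomorphic for different theories? Kolmakov singles it out as the closing question of \cite{Kol24}. The known non-isomorphism proofs do not apply here. They use the provability operator to name an infinite sequence of sentences, which every isomorphism must respect, and $\cP_T$ is a bare lattice.

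We prove a non-isomorphism theorem and an isomorphism theorem for $\cP_T$. All theories are r.e.\ $\Sigma_2$-sound extensions of $\ISi_1$. We write $T^+$ for $T$ together with all true $\Pi_1$-sentences, and $[1]_S$ for formalized provability in $S^+$.

\begin{theorem}\label{th:noniso}
Assume that there is a true $\Pi_2$-sentence $\pi$ such that
\begin{equation}\label{eq:R}
T^+ + \pi \vdash [1]_S\,\sigma \to \sigma \quad \text{for each $\Sigma_2$-sentence } \sigma. \tag{R}
\end{equation}
Then $\cP_T \not\cong \cP_S$.
\end{theorem}

Condition \eqref{eq:R} holds whenever $T$ proves uniform $\Sigma_2$-reflection for $S$. Thus the theorem separates the usual hierarchy of theories $\ISi_1, \ISi_2, \dots, \PA, \mathsf{Z}_2, \ZF$. It does so without the skip, hop and jump operators of \cite{ACDLM}.

Call an isomorphism between $\cP_T$ and $\cP_S$ \emph{computable} if it and its inverse are induced by partial computable functions defined on all true $\Pi_2$-sentences.

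\begin{theorem}\label{th:iso}
The lattices $\cP_T$ and $\cP_S$ are computably isomorphic if and only if there is a true $\Pi_2$-sentence $\pi$ such that $T + \pi$ and $S + \pi$ prove the same boolean combinations of $\Sigma_2$-sentences.
\end{theorem}

In particular, adding a true $\Pi_2$-sentence to $T$ never changes $\cP_T$ up to isomorphism, however fast the function whose totality it asserts. The conditions of the two theorems are not complementary, and we do not obtain a complete classification up to arbitrary isomorphism. An example lying between them is given at the end of the paper.

The proof of Theorem \ref{th:noniso} has two parts. First we show that every isomorphism is computable in $0''$ on a cone. For this we combine a Solovay function \cite{Sol76} on the Rieger--Nishimura ladder \cite{Nish60} with the Friedman--Goldfarb--Harrington argument (see \cite{Vis05}). Then we refute a $0''$-computable isomorphism by a construction with oracle $0'$, which only sees approximations to it. The idea of exploiting the different amounts of time that two theories can afford to wait goes back to Shavrukov \cite{Shav93}. Constraints on timing have also been extracted from a bare lattice, that of the r.e.\ sets, by Harrington and Soare \cite{HS91}. The isomorphism in Theorem \ref{th:iso} is defined by self-reference, as in \cite{PK67, Shav97}, but we obtain it from the determinacy of finite games.

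Section 2 fixes the notation. In Section 3 we pass to the lattices of $\Sigma_2$-sentences and bound the complexity of isomorphisms. Theorem \ref{th:noniso} is proved in Section 4. Section 5 contains the proof of Theorem \ref{th:iso}, its corollaries and the remaining questions.

\section{Preliminaries}

By a \emph{theory} we mean an r.e.\ $\Sigma_2$-sound extension of $\ISi_1$, given with a standard provability predicate $\Box_T$. Theories in other languages are regarded as extensions of $\ISi_1$ via their usual translations, and we assume that $\mathsf{Z}_2$ and $\ZF$ are $\Sigma_2$-sound. Formulas that are $\ISi_1$-provably equivalent to $\Sigma_2$-formulas are tacitly and effectively put into $\Sigma_2$ form. We refer to \cite{HP93, Bek05} for the standard facts below.

A $\Sigma_2$-sentence is provable in $T^+$ if and only if it is true. The $\Sigma_2$-formula
$$
[1]_T\,\phi \;:=\; \exists \theta \left(\mathsf{Tr}_{\Pi_1}(\theta) \land \Box_T(\theta \to \phi)\right)
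$$
is true if and only if $T^+ \vdash \phi$. Provably in $\ISi_1$, it is closed under modus ponens, and $\ISi_1 \vdash \sigma \to [1]_T\,\sigma$ for each $\Sigma_2$-sentence $\sigma$. We write $\RFN_{\Sigma_n}(T)$ for uniform $\Sigma_n$-reflection and $\Rfn(T)$ for the local reflection schema.

Let $K(t)$ be the set of true $\Pi_1$-sentences with code less than $t$. The theory $\ISi_1$ proves that $K(t)$ is coded for every $t$, and ``$w$ codes $K(t)$'' is a conjunction of a $\Pi_1$- and a $\Sigma_1$-formula. Hence, for primitive recursive $R$ and $q$, the statement $\exists t\, R(t, K(q(t)))$ is $\Sigma_2$, and $\ISi_1$ proves induction and the least element principle for $R(t, K(q(t)))$. This is how all arguments about ``time'' below are formalized. For each numeral $t$ the theory $T^+$ proves the correct value of $K(t)$.

For a $\Sigma_2$-sentence $\sigma = \exists x\, \theta(x)$, let $\sigma[t]$ say that some numerical instance of $\theta$ belongs to $K(t)$. Then $\ISi_1 \vdash \sigma \eqv \exists t\, \sigma[t]$. In formal contexts ``$\sigma$ is true'' means $\exists t\, \sigma[t]$. The \emph{witness comparisons} are the $\Sigma_2$-sentences
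$$
\sigma \preccurlyeq \tau \;:=\; \exists t \left(\sigma[t] \land \forall u < t\, \neg\tau[u]\right), \qquad
\tau \prec \sigma \;:=\; \exists t \left(\tau[t] \land \neg \sigma[t]\right).
$$
Provably in $\ISi_1$, and uniformly in $\sigma$ and $\tau$, they are incompatible, each implies the sentence on its left, and $\sigma \lor \tau$ implies that one of them holds.

Let $L_T$ be the lattice of all $\Sigma_2$-sentences modulo $T$-provable equivalence, where $\sigma \leq \tau$ means $T \vdash \sigma \to \tau$. We do not distinguish notationally between sentences and their classes. If $\sigma \leq \tau$ and $\sigma$ is true, then $T^+ \vdash \tau$, so $\tau$ is true. Hence the elements of $L_T$ have truth values, and the false ones form an ideal $I_T$. Negation is an isomorphism from $\cP_T$ onto $I_T$, so we work with $I_T$ from now on.

We write $\sigma \lp \tau$ for $T^+ \vdash \sigma \to \tau$. This holds if and only if $\theta \land \sigma \leq \tau$ for some true $\theta \in L_T$. So a truth-preserving isomorphism $L_T \to L_S$ also preserves and reflects $\lp$. Finally, if $\gamma$ is a false $\Sigma_2$-sentence, then $T + \neg\gamma$ is again a theory in our sense, and $\sigma \mapsto \sigma \lor \gamma$ identifies $L_{T + \neg\gamma}$ with the interval $[\gamma, 1]$ of $L_T$.

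\section{The lattices $L_T$ and the complexity of isomorphisms}

We first show that $L_T$ can be recovered from $I_T$.

\begin{lemma}\label{lm:extend}
Every isomorphism $I_T \to I_S$ extends to a truth-preserving isomorphism $L_T \to L_S$.
\end{lemma}
\begin{proof}
We claim that $d \in I_T$ is complemented in $L_T$ if and only if it is complemented in $[0, \rho]$ for every $\rho \in I_T$ above $d$. One direction is clear. For the other, use the fixed point lemma to obtain a $\Sigma_1$-sentence $\eta$ which says that, for some $\Sigma_2$-sentence $\tau$, the theory $T$ proves $\neg(d \land \tau)$ and $\eta \to d \lor \tau$. If $\eta$ were false, then $d \lor \eta \in I_T$, and a complement of $d$ in $[0, d \lor \eta]$ would make $\eta$ true. So $\eta$ is true, hence provable, and the corresponding $\tau$ is a complement of $d$ in $L_T$.

For $\sigma \in L_T$ put $I(\sigma) = \{\rho \in I_T \mid \rho \leq \sigma\}$. If $\sigma \not\leq \tau$, then $\sigma \land \Box_T(\sigma \to \tau)$ is false, and by L\"ob's theorem it is not below $\tau$. Thus $\sigma \leq \tau$ if and only if $I(\sigma) \subseteq I(\tau)$.

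The sets $I(\sigma)$ are exactly the principal ideals of $I_T$ and the sets
$$
\{\rho \in I_T \mid \rho \land d \leq \tau\}, \qquad d, \tau \in I_T,\ d \text{ complemented in } L_T.
$$
Indeed, the displayed set is $I(\neg d \lor \tau)$. Conversely, if $\sigma = \exists x\, \theta(x)$ is true, choose a true instance $\theta(n)$ and take $d = \neg\theta(n)$ and $\tau = \sigma \land d$.

By the claim, this family of sets is determined by the lattice $I_T$. So an isomorphism $I_T \to I_S$ induces an isomorphism $L_T \to L_S$ extending it. The extension preserves truth because it maps $I_T$ onto $I_S$.
\end{proof}

The next lemma provides a sequence of sentences that is generated by a lattice-theoretic recursion. It takes over the role played in diagonalizable algebras by the iterated inconsistency statements.

\begin{lemma}\label{lm:ladder}
For each theory $T$ there are $\Sigma_2$-sentences $B$, $D$ and $\Sigma_2$-formulas $A_n$, $U_n$, $E_n$ in the variable $n$ with the following properties.
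\begin{enumerate}
\item[$(i)$] $T$ proves $B \eqv \exists n\, A_n$, and proves that $A_n$ holds for at most one $n$.
\item[$(ii)$] For each $n \in \nat$ the sentence $V_n := U_n \land \neg E_n \land \neg D$ is consistent with $T^+$, and $T \vdash V_n \to A_n$.
\item[$(iii)$] In $L_T$ we have $E_0 = 0$ and $E_{n+1} = E_n \lor U_n$, and $U_{n+1}$ is the greatest $z \leq B$ such that $z \land U_n \leq E_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define a function $H(t)$, primitive recursive in $t$ and $K(t)$, with $H(0) = \infty$. The sentences describe its finite values:
\begin{itemize}
\item $B$ says that $H$ takes a finite value, and $D$ says that it takes at least two;
\item $A_n$ says that the first finite value of $H$ is $n$;
\item $E_n$ says that $H$ takes a value less than $n$;
\item $U_n$ says that $H$ takes the value $n$ or a value at most $n - 2$.
\end{itemize}
By the fixed point lemma the definition of $H$ may refer to these sentences. Let $H(t+1)$ be the least $m$ for which there is a $\Sigma_2$-sentence $z$ with $z[t]$ such that either
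\begin{itemize}
\item $H(t) = \infty$ and $z \land A_m \to D$ has a $T$-proof with code at most $t$, or
\item $m + 2 \leq H(t) < \infty$ and $z \land U_m \to E_m$ has a $T$-proof with code at most $t$.
\end{itemize}
If there is no such $m$, put $H(t+1) = H(t)$. Point $(i)$ is clear, and $T \vdash V_n \eqv A_n \land \neg D$.

In the standard model $H$ never moves. Otherwise it has a last value $n < \infty$. If $n$ is its first finite value, then $T \vdash z \land A_n \to D$ with $z$ and $A_n$ true, so $D$ is true. If not, then $T \vdash z \land U_n \to E_n$ with $z$ and $U_n$ true, so $E_n$ is true. Both conclusions contradict the choice of $n$. Now, if $T^+$ refuted $V_n$, we would have $T \vdash z \land A_n \to D$ for some true $z$, and $H$ would move. This proves $(ii)$.

The two equations in $(iii)$ are clear, as is $U_{n+1} \leq B$. Since $H$ descends by at least $2$ at each move, it cannot take both values $n+1$ and $n$. Hence $U_{n+1} \land U_n \leq E_n$.

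Assume that $z \leq B$ and $z \land U_n \leq E_n$, and argue in $T + z$. For all sufficiently large $t$ the value $H(t)$ is finite, $z[t]$ holds, and $t$ exceeds the proof of $z \land U_n \to E_n$. For such $t$, if $H(t) \geq n + 2$, then $H(t+1) \leq n$. So $H$ takes a value at most $n + 1$. If this value is not $n$, then $U_{n+1}$ holds. If it is $n$, then we have $U_n$, hence $E_n$, hence $U_{n+1}$ again. Thus $z \leq U_{n+1}$.
\end{proof}

An isomorphism $L_T \to L_S$ is \emph{$0''$-computable} if it is induced by a total $0''$-computable function on $\Sigma_2$-sentences. Its inverse is then $0''$-computable as well.

\begin{proposition}\label{prop:cone}
For every truth-preserving isomorphism $h \colon L_T \to L_S$ there is a false $\Sigma_2$-sentence $\gamma$ such that the induced truth-preserving isomorphism
$$
L_{T + \neg\gamma} \to L_{S + \neg h(\gamma)}
$$
is $0''$-computable.
\end{proposition}
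\begin{proof}
Let $\sigma_0, \sigma_1, \dots$ be the standard enumeration of all $\Sigma_2$-sentences. With the notation of Lemma \ref{lm:ladder}, use the fixed point lemma to define
\begin{align*}
\lambda_n &\;:=\; \exists z \in \Sigma_2 \left(z \text{ is true} \,\land\, \Box_T(z \land V_n \to \tau)\right),\\
\tau &\;:=\; \exists n \left(A_n \land \sigma_n \preccurlyeq \lambda_n\right),\\
\gamma &\;:=\; \exists n \left(\lambda_n \prec \sigma_n\right).
\end{align*}
By points $(i)$ and $(ii)$ of that lemma, for each $n$ we have
\begin{equation}\label{eq:tau}
T \vdash V_n \to \left(\tau \eqv \sigma_n \preccurlyeq \lambda_n\right).
\end{equation}
The sentence $\gamma$ is false. Indeed, suppose that $\lambda_n \prec \sigma_n$ is true. Then $\lambda_n$ is true, so $T^+ \vdash V_n \to \tau$. Also $T^+$ refutes $\sigma_n \preccurlyeq \lambda_n$, so $T^+ \vdash V_n \to \neg\tau$ by \eqref{eq:tau}. But $V_n$ is consistent with $T^+$.

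Consider the set
$$
Q_n = \{z \in L_T \mid z \land U_n \leq \tau \lor E_n \lor D\} = \{z \in L_T \mid T \vdash z \land V_n \to \tau\}.
$$
If $z \in Q_n$, then $z \leq \lambda_n \leq \sigma_n \lor \gamma$. By \eqref{eq:tau} the sentence $\sigma_n \preccurlyeq \lambda_n$ belongs to $Q_n$, and its join with $\gamma$ is $\sigma_n \lor \gamma$. Therefore
\begin{equation}\label{eq:max}
\sigma_n \lor \gamma \ \text{ is the greatest element of }\ \{z \lor \gamma \mid z \in Q_n\}.
\end{equation}

Both \eqref{eq:max} and Lemma \ref{lm:ladder}$(iii)$ are statements about the lattice $L_T$, so they are preserved by $h$. Fix sentences representing $h(B)$, $h(D)$, $h(U_0)$, $h(\tau)$ and $h(\gamma)$. Since the order of $L_S$ is r.e., the condition that a given sentence is the greatest one required in either statement is $\Pi_2$. So with oracle $0''$ we can successively find sentences representing $h(E_n)$ and $h(U_n)$, and then a sentence representing $h(\sigma_n \lor \gamma)$. This is the required algorithm.
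\end{proof}

\section{The non-isomorphism theorem and its corollaries}

In this section we work modulo $T^+$ and $S^+$. A sentence is \emph{zero} if it is refutable in the relevant one of these theories, and two sentences are \emph{disjoint} if their conjunction is zero. A pair $(c, \bar c)$ of $\Sigma_2$-sentences \emph{splits} a $\Sigma_2$-sentence $\eps$ over $T$ if $c$ and $\bar c$ are disjoint and $T^+ \vdash \eps \eqv c \lor \bar c$. In this case $c$ is a \emph{part} of $\eps$. The parts of $\eps$ are closed under conjunction and form a $\Sigma_2$ set. A truth-preserving isomorphism $h$ maps the parts of $\eps$ onto the parts of $h(\eps)$.

We need two auxiliary constructions. For a $\Sigma_2$ set $X = \{x \mid \exists w\, \theta(x, w)\}$ with $\theta \in \Pi_1$, a \emph{certificate} for $x \in X$ is a number $\langle x, w \rangle$ such that $\theta(x, w)$ holds. The theory $T^+$ correctly decides of each number whether it is a certificate. When a sentence below imposes $\Sigma_2$ conditions on all certificates up to a bound, these conditions are required to be witnessed within a single $K(t)$. This makes the sentence $\Sigma_2$, and makes no difference when the bound is standard.

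The first lemma is a variant of Mostowski's independent formulas \cite{Mos61}.

\begin{lemma}\label{lm:indep}
For each theory $T$ and each $\Sigma_2$-sentence $\eps$ there are a $\Sigma_2$-sentence $\beta \lp \eps$ and a computable sequence $b_0, b_1, \dots$ of pairwise disjoint parts of $\beta$ such that $c \land b_m$ is nonzero for every $m$ and every nonzero part $c$ of $\eps$.
\end{lemma}
\begin{proof}
We use the fixed point lemma. Let $X$ be the set of triples $(c, \bar c, m)$ such that $(c, \bar c)$ splits $\eps$ and $c \land b_m$ is zero. Write $(c_p, \bar c_p, m_p)$ for the triple certified by $p$. Let $b_m$ say:
\begin{quote}
$\eps$ holds, and there is a certificate $p$ with $m_p = m$ such that $c_p \preccurlyeq \bar c_p$, while $\bar c_q \prec c_q$ for all certificates $q < p$.
\end{quote}
Provably, there is at most one such $p$, regardless of $m$. Hence the $b_m$ are pairwise disjoint parts of $\beta := \exists m\, b_m$.

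We show by induction on the certificate $p$ that $c_p$ is zero. Argue in $T^+ + c_p$. We have $\eps$ and $\neg \bar c_p$, so $c_p \preccurlyeq \bar c_p$. For each certificate $q < p$ we have $\neg c_q$ by the induction hypothesis, so $\bar c_q \prec c_q$. Thus $b_{m_p}$ holds. Since $c_p \land b_{m_p}$ is zero, so is $c_p$.
\end{proof}

The second lemma gives upper bounds that are as small as possible, as far as the parts of $\eps$ can tell. Constructions of this kind are familiar from the theory of partial conservativity \cite{Lin03}; see also \cite{Shav10}.

\begin{lemma}\label{lm:bound}
Let $Y$ be a $\Sigma_2$ set of $\Sigma_2$-sentences with $y \lp \eps$ for all $y \in Y$. Effectively in $\eps$ and an index for $Y$ one can find a $\Sigma_2$-sentence $\widehat Y$ such that
\begin{enumerate}
\item[$(i)$] $y \lp \widehat Y$ for all $y \in Y$;
\item[$(ii)$] if $c$ is a part of $\eps$ and $c \lp \widehat Y$, then $c \lp y_1 \lor \dots \lor y_n$ for some $n \geq 0$ and $y_1, \dots, y_n \in Y$.
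\end{enumerate}
\end{lemma}
\begin{proof}
We use the fixed point lemma again. Let $X$ be the set of pairs $(c, \bar c)$ splitting $\eps$ such that $c \lp \widehat Y$. Write $(c_p, \bar c_p)$ for the member of $X$ certified by $p$, and $y_q$ for the member of $Y$ certified by $q$. Let $\widehat Y$ say:
\begin{quote}
there is a certificate $q$ for $Y$ such that $y_q$ is true, and $\bar c_p$ is true for all certificates $p \leq q$ for $X$.
\end{quote}
For $(i)$, fix $q$ and argue in $T^+ + y_q$. Since $\eps$ holds, either some $c_p$ with $p \leq q$ holds, or all $\bar c_p$ with $p \leq q$ hold. In the first case $\widehat Y$ follows from $c_p \lp \widehat Y$. In the second it holds by definition.

For $(ii)$, let $c = c_p$ and argue in $T^+ + c$. Then $\widehat Y$ holds and $\bar c_p$ fails, so the certificate $q$ provided by $\widehat Y$ is less than $p$. Thus $c$ implies the disjunction of the $y_q$ with $q < p$.
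\end{proof}

Let us describe the idea of the main proof. We build two sentences $M_1$ and $M_2$ on the side of $T$. We arrange for $T^+$ to prove that, if a certain event occurs, then a certain region is covered by one of them. The isomorphism transfers this commitment to $S$, and then we make the corresponding event occur on the side of $S$. Now $S^+$ has to cover its region by $h(M_1)$ or $h(M_2)$. Thanks to reflection, $T$ can afford to wait for this choice and then make the opposite one.

The difficulty is that we know $h$ only in the limit, so failed attempts leave unwanted regions under $M_1$ and $M_2$. Two further sentences $P$ and $J$ on the side of $S$ serve to discard these regions. Informally, $P$ covers the regions we have opened and $J$ covers those we have discarded.

\begin{proof}[Proof of Theorem \ref{th:noniso}]
Assume \eqref{eq:R} and $\cP_T \cong \cP_S$. By Lemma \ref{lm:extend} there is a truth-preserving isomorphism $h \colon L_T \to L_S$. Take $\gamma$ from Proposition \ref{prop:cone}. Condition \eqref{eq:R} also holds for the theories $T + \neg\gamma$ and $S + \neg h(\gamma)$, with $\pi \land \neg h(\gamma)$ in place of $\pi$, because $1$-provability of $\sigma$ in the latter theory amounts to $[1]_S(\sigma \lor h(\gamma))$. So we may assume that $h$ is $0''$-computable. By the limit lemma, fix total $0'$-computable approximations to $h$ and $h^{-1}$ which on each sentence converge to a sentence representing the correct value.

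\medskip
\emph{The regions.} Take $B$ and $A_k$ from Lemma \ref{lm:ladder} for $T$. The $A_k$ are pairwise disjoint nonzero parts of $B$. Apply Lemma \ref{lm:indep} to $S$ and $h(B)$ to get $\beta$ and $b_0, b_1, \dots$. Fix a sentence $\eps$ representing $h^{-1}(\beta)$ and put $a_k = A_k \land \eps$. Then the $a_k$ are pairwise disjoint parts of $\eps$, the $b_r$ are pairwise disjoint parts of $\beta = h(\eps)$, and
\begin{equation}\label{eq:nonzero}
h(a_k) \land b_r \text{ is nonzero for all } k, r.
\end{equation}

We describe a machine with oracle $0'$ which enumerates five sets $Y_P$, $Y_J$, $Y_1$, $Y_2$ and $Y_\rho$. By the relativized recursion theorem it knows indices for these sets. So it knows the following $\Sigma_2$-sentences:
\begin{itemize}
\item $P = \widehat{Y_P}$ and $J = \widehat{Y_J}$, given by Lemma \ref{lm:bound} for $S$ and $\beta$;
\item $M_1 = \widehat{Y_1}$ and $M_2 = \widehat{Y_2}$, given by Lemma \ref{lm:bound} for $T$ and $\eps$;
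\item for each $l$, the sentence $\rho_l$ saying that $(l, \phi) \in Y_\rho$ for some true $\Sigma_2$-sentence $\phi$.
\end{itemize}

\emph{The guesses.} The \emph{guess} at stage $s$ has three components.
\begin{enumerate}
\item The stage $s$ approximations $P^*, J^*, M_1^*, M_2^*$ to $h^{-1}(P)$, $h^{-1}(J)$, $h(M_1)$, $h(M_2)$. Let $k(s)$ be the number of stages up to $s$ at which this component has changed.
\item The stage $s$ approximation $a^*$ to $h(a_{k(s)})$. Let $l(s)$ be the number of stages up to $s$ at which one of the first two components has changed.
\item The stage $s$ approximation $\rho^*$ to $h^{-1}(\rho_{l(s)})$.
\end{enumerate}
The first component converges, hence so does $k(s)$, hence the second component, hence $l(s)$, and hence the third component. Let $k_\infty$ and $l_\infty$ be the limits of the two counters. If $k(s) = k_\infty$, the first component is correct at stage $s$. If $l(s) = l_\infty$, then $k(s) = k_\infty$ and the first two components are correct.

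\medskip
\emph{The machine.} The machine works in rounds $r = 0, 1, \dots$. Suppose that round $r$ begins at stage $s$. The guess at stage $s$ and the counters $k = k(s)$ and $l = l(s)$ are attached to this round, as are the following $\Sigma_2$-sentences:
\begin{align*}
Z_1 &\;:=\; [1]_S(a^* \land b_r \to M_1^*),\\
Z_2 &\;:=\; [1]_S(a^* \land b_r \to M_2^*) \lor \neg\pi,\\
\Ready &\;:=\; [1]_S(\rho_l \to Z_1 \lor Z_2),\\
\Stop &\;:=\; \rho^* \lor \text{``the guess changes after stage $s$''},\\
\Fire &\;:=\; \Ready \prec \Stop,\\
\xi_1 &\;:=\; (\Stop \preccurlyeq \Ready) \lor (Z_2 \prec Z_1),\\
\xi_2 &\;:=\; Z_1 \preccurlyeq Z_2.
\end{align*}
We say that the round \emph{fires} if its sentence $\Fire$ is true. The round consists of four steps.
\begin{enumerate}
\item[(a)] Put $b_r$ into $Y_P$ and $(l, \Fire)$ into $Y_\rho$.
\item[(b)] As long as the guess does not change, enumerate the parts $a$ of $\eps$ such that $a \lp P^*$. For each of them put $\xi_1 \land a_k \land a$ into $Y_1$ and $\xi_2 \land a_k \land a$ into $Y_2$, and call $a$ \emph{used} in this round.
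\item[(c)] When the guess changes, $\Stop$ is true, so the oracle can determine whether the round fires. If it does, wait for a stage $u$ with $l(u) > l$.
\item[(d)] Put $b_r$ into $Y_J$. Wait until either $a \lp J^*$ has been verified for each of the finitely many $a$ used in this round, or a stage $u$ with $k(u) > k$ is reached. Then begin round $r+1$ at the next stage.
\end{enumerate}
The members of the four sets of sentences lie below $\beta$ or $\eps$, as Lemma \ref{lm:bound} requires. Note that $\rho_l$ is true if and only if some round with counter $l$ fires.

\medskip
\emph{Claim 1. In each round, $\rho^* \lp \xi_1 \lor \xi_2$ over $T$.}

Since $(l, \Fire) \in Y_\rho$, we have $S^+ \vdash \Fire \to \rho_l$. So $[1]_S(\Fire \to \rho_l)$ is a true $\Sigma_2$-sentence, and $T^+$ proves it. Argue in $T^+ + \rho^*$. Since $\Stop$ holds, we have either $\Stop \preccurlyeq \Ready$, and hence $\xi_1$, or $\Fire$. In the second case we get $[1]_S\,\Fire$, hence $[1]_S\,\rho_l$. We also have $\Ready$, and therefore $[1]_S(Z_1 \lor Z_2)$. By \eqref{eq:R} we obtain $Z_1 \lor Z_2 \lor \neg\pi$, which is equivalent to $Z_1 \lor Z_2$. Thus $\xi_1$ or $\xi_2$ holds. This is the only use of reflection.

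\medskip
\emph{Claim 2. The wait in step $(d)$ always ends.}

This is clear if $k < k_\infty$. Let $k = k_\infty$, so that $P^*$ and $J^*$ are correct, and suppose that round $r$ waits forever. Then $Y_P = Y_J = \{b_0, \dots, b_r\}$. If $a$ is used in this round, then $h(a)$ is a part of $\beta$ and $h(a) \lp P$. By Lemma \ref{lm:bound},
$$
h(a) \lp b_0 \lor \dots \lor b_r \lp J.
$$
So $a \lp J^*$. The machine eventually verifies this for all used $a$, a contradiction.

\medskip
\emph{Claim 3. Some round with counter $l_\infty$ fires.}

Suppose not. Then every wait in step (c) ends. By Claim 2, every round that leaves step (b) is followed by another round. As the guess converges, some round $r$ stays in step (b) forever. Its guess is correct, and its counters are $k = k_\infty$ and $l = l_\infty$. By our assumption $\rho_l$ is false. Hence $\rho^*$ is false, and so is $\Stop$.

Any sentence representing $h^{-1}(b_r)$ is a part of $\eps$ below $P^*$, so it is eventually used. Thus $\xi_i \land a_k \land h^{-1}(b_r) \lp M_i$ for $i = 1, 2$. Applying $h$, we get
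$$
h(\xi_i) \land a^* \land b_r \lp M_i^*.
$$
The theory $S^+$ proves that this implication is $1$-provable, and it proves $h(\xi_i) \to [1]_S\, h(\xi_i)$. Therefore $h(\xi_i) \lp Z_i$. Applying $h$ to Claim 1, we obtain
$$
\rho_l \lp h(\xi_1) \lor h(\xi_2) \lp Z_1 \lor Z_2.
$$
So $\Ready$ is true. Since $\Stop$ is false, the round fires, a contradiction.

\medskip
\emph{The final contradiction.} Let $r$ be a round with counter $l = l_\infty$ that fires. Then $k = k_\infty$, and $a^*$, $M_1^*$, $M_2^*$ are correct. This round never reaches step (d), so it is the last one, and $Y_J = \{b_0, \dots, b_{r-1}\}$.

Both $\rho_l$ and $\Ready$ are true. Hence $S^+ \vdash Z_1 \lor Z_2$, and $Z_1 \lor Z_2$ is true. Let $i = 1$ if $Z_1 \preccurlyeq Z_2$ is true, and $i = 2$ if $Z_2 \prec Z_1$ is true. The theory $T^+$ proves $\Fire$ and the true one of these two comparisons, so \emph{$\xi_i$ is zero}. On the other hand, $Z_i$ and $\pi$ are true, so $h(a_k) \land b_r \lp h(M_i)$.

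Thus $c := a_k \land h^{-1}(b_r)$ is a part of $\eps$ with $c \lp M_i$. By Lemma \ref{lm:bound}, $c$ lies below a finite disjunction of members of $Y_i$. These members are of three kinds.
\begin{itemize}
\item Those from rounds with a counter $k' < k$ lie below $a_{k'}$, so they are disjoint from $c$.
\item Those from earlier rounds with counter $k$ lie below $h^{-1}(J)$, because these rounds completed step (d) while the first component of the guess stayed correct.
\item Those from round $r$ are zero.
\end{itemize}
Hence $c \lp h^{-1}(J)$. So $h(c) = h(a_k) \land b_r$ is a part of $\beta$ below $J$. By Lemma \ref{lm:bound} it lies below $b_0 \lor \dots \lor b_{r-1}$. Since it also lies below $b_r$, it is zero. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{corollary}\label{cor:rfn}
If $T \vdash \RFN_{\Sigma_2}(S)$, then $\cP_T \not\cong \cP_S$.
\end{corollary}
\begin{proof}
For $\theta \in \Pi_1$ and $\sigma \in \Sigma_2$ the implication $\theta \to \sigma$ is $\Sigma_2$. So $\RFN_{\Sigma_2}(S)$ implies $[1]_S\,\sigma \to \sigma$, and \eqref{eq:R} holds.
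\end{proof}

\begin{corollary}\label{cor:list}
The lattices $\cP_T$ for $T = \ISi_1, \ISi_2, \dots, \PA, \mathsf{Z}_2, \ZF$ are pairwise non-isomorphic.
\end{corollary}
\begin{proof}
It is well known that each theory in this list proves uniform $\Sigma_2$-reflection for each earlier one. For the fragments of $\PA$ see \cite{HP93, Bek05}.
\end{proof}

\section{The isomorphism theorem and homogeneity}

We begin with a lemma on finite games. Let a finite set of boolean variables be divided between two players. A \emph{position} specifies which variables are switched on. A \emph{move} of a player switches on some of that player's variables, and is \emph{proper} if it changes the position. Let $O$ be a set of positions and $X$ a player. We define two notions by recursion on the number of variables that are off:
\begin{itemize}
\item $v$ is \emph{$O$-stable} for $X$ if $v \in O$ and $X$ forces $O$ from each position obtained from $v$ by a proper move of the opponent;
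\item $X$ \emph{forces $O$ from $v$} if some move of $X$, not necessarily proper, leads from $v$ to a position that is $O$-stable for $X$.
\end{itemize}
A player who forces $O$ has an obvious strategy: at the start, and after each proper move of the opponent, move to the least available $O$-stable position. The position after each response then lies in $O$. These notions are primitive recursive, and the next lemma is provable in $\ISi_1$.

\begin{lemma}\label{lm:det}
If $X$ does not force $O$ from $v$, then the opponent $X'$ forces the complement $O'$ of $O$ from $v$.
\end{lemma}
\begin{proof}
We show that if $X$ does not force $O$ from $v$, and $w$ is obtained from $v$ by a move of $X$, then $X'$ forces $O'$ from $w$. We use induction on the number of variables that are off in $w$. Note that $w$ is not $O$-stable for $X$.

Suppose that a proper move of $X'$ leads from $w$ to a position $u$ from which $X$ does not force $O$. By the induction hypothesis for the pair $(u, u)$, the player $X'$ forces $O'$ from $u$, and hence from $w$.

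Otherwise $w \in O'$. Each position obtained from $w$ by a proper move of $X$ is also obtained from $v$ by a move of $X$, so the induction hypothesis applies to it. Thus $w$ is $O'$-stable for $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
\emph{Sufficiency.} Let $\pi$ be as in the statement. For each $\Sigma_2$-sentence $\sigma$ we define $\Sigma_2$-sentences $f(\sigma)$ and $g(\sigma)$. They are obtained by substituting the code of $\sigma$ into two formulas, which are given by the simultaneous fixed point lemma. So the definition below may refer to $f$ and $g$.

Take boolean variables $x_\sigma$ and $y_\sigma$ for all $\Sigma_2$-sentences $\sigma$. With $\phi$ ranging over propositional formulas, we consider two kinds of constraints:
\begin{itemize}
\item \emph{$T$-constraints}: $\phi(x_{\sigma_1}, \dots, x_{\sigma_k})$ whenever $T \vdash \phi(\sigma_1, \dots, \sigma_k)$, and all $x_{g(\sigma)} \eqv y_\sigma$;
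\item \emph{$S$-constraints}: $\phi(y_{\sigma_1}, \dots, y_{\sigma_k})$ whenever $S \vdash \phi(\sigma_1, \dots, \sigma_k)$, and all $y_{f(\sigma)} \eqv x_\sigma$.
\end{itemize}
Arrange them in a primitive recursive list, with repetitions allowed and with each entry labelled by $T$ or $S$.

The game $\cG_s$ is played on the variables occurring in the first $s$ constraints, and all other variables are ignored. Player $T$ owns the variables $y_\sigma$, and player $S$ owns the variables $x_\sigma$. A position is a \emph{$T$-position} if it violates one of these $s$ constraints and the first violated one is a $T$-constraint. We define \emph{$S$-positions} in the same way. Player $T$ \emph{wins} from $v$ if $T$ forces the set of $T$-positions from $v$, and likewise for $S$. By Lemma \ref{lm:det}, if $S$ does not win from $v$, then $T$ forces the set of positions that are not $S$-positions. We then say that $T$ can \emph{play safe} from $v$, and symmetrically for $S$.

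Let $W_t = \{\sigma < t \mid \sigma[t]\}$, and let $v_t$ be the position in which exactly the variables $x_\sigma$ and $y_\sigma$ with $\sigma \in W_t$ are on. Call $n$ \emph{bad} if $(\neg\pi)[n]$ holds, or if some player wins from $v_n$ in some game $\cG_s$. Whether $n$ is bad can be read off $K(q(n))$ for a primitive recursive $q$.

We now specify how each player $X$ acts in time. The two players act separately. At time $t$, the player $X$ regards the opponent's variable with index $\sigma$ as on if $\sigma \in W_t$. As long as no number up to $t$ is bad, $X$ \emph{copies}: its own variables that are on at time $t$ are those with indices in $W_t$.

Suppose that $n$ is the least bad number. Let $s$ be least such that some player wins from $v_n$ in $\cG_s$, and let $s = 0$ if there is no such number. Let $m \geq n$ be least such that each false $\Pi_1$-sentence with code less than $n$ has a counterexample below $m$. This number exists provably in $\ISi_1$. From time $n$ on, $X$ acts as follows.
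\begin{enumerate}
\item If $X$ wins from $v_n$ in $\cG_s$, then $X$ copies $W_n$ and follows the winning strategy from $v_n$ in $\cG_s$.
\item Otherwise, if $n > 0$, then $X$ plays safe from $v_{n-1}$ in $\cG_{s+m}$. This is possible because $n - 1$ is not bad.
\item Otherwise $n = 0$, and $X$ plays safe from $v_0$ in $\cG_{s-1}$. Here $s > 0$, because $(\neg\pi)[0]$ fails and nobody wins in $\cG_0$.
\end{enumerate}
Let $g(\sigma)$ say that player $T$ eventually switches on $y_\sigma$, and let $f(\sigma)$ say that player $S$ eventually switches on $x_\sigma$. These sentences are $\Sigma_2$. Induction on $t$ in $\ISi_1$ shows that, from time $n$ on, the position after the player's response lies in the set which the player is forcing.

For a model $\cM$ of $T$, let $v_\cM$ be the assignment to the standard variables in which $x_\sigma$ is on if and only if $\cM \models \sigma$, and $y_\sigma$ is on if and only if $\cM \models g(\sigma)$. It satisfies all standard $T$-constraints. On any finitely many standard variables of the game being played, the position of player $T$ agrees with $v_\cM$ at all sufficiently late times in $\cM$. Consequently, in $\cM$ player $T$ is never in case 1 with a standard $s$, since $v_\cM$ would then be a $T$-position of $\cG_s$. The same holds for player $S$ in models of $S$.

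It follows that there are no bad numbers in $\nat$. Suppose that $n$ is the least one. As $\pi$ is true, one of the players, say $T$, wins from $v_n$ in $\cG_s$, where $s$ is as above. A model of $T^+$ agrees with $\nat$ on all $\Sigma_1$-sentences, so it computes the same $n$ and $s$. There player $T$ is in case 1 with a standard $s$, which is impossible.

We claim that for each $\cM \models T$ the assignment $v_\cM$ satisfies all standard $S$-constraints. If $\cM$ has no bad numbers, then $\cM \models \pi$, and $\sigma$, $f(\sigma)$ and $g(\sigma)$ are equivalent in $\cM$ for each $\sigma$. The claim then follows from the choice of $\pi$.

Suppose that $\cM$ has a bad number, and take $n$, $s$ and $m$ as computed in $\cM$. If $s$ and $m$ were both standard, then $K(n)$ would be the same in $\cM$ and $\nat$, and $n$ would be bad in $\nat$. So $s + m$ is nonstandard. If $n = 0$, then $m = 0$, and $s$ is nonstandard. Hence in all three cases player $T$ plays in a game with a nonstandard index, and the positions after the responses of $T$ are not $S$-positions. If $v_\cM$ violated a standard constraint, then the first constraint it violates would be an $S$-constraint, and all sufficiently late positions would be $S$-positions. This proves the claim.

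By the claim and the completeness theorem,
$$
S \vdash \phi(\sigma_1, \dots, \sigma_k) \ \Longrightarrow\ T \vdash \phi(g(\sigma_1), \dots, g(\sigma_k)),
\qquad T \vdash g(f(\sigma)) \eqv \sigma.
$$
The symmetric statements hold for $f$. Thus $f$ and $g$ induce mutually inverse isomorphisms between $L_T$ and $L_S$. They preserve truth, because both players copy forever in $\nat$. So they restrict to a computable isomorphism between $I_T$ and $I_S$.

\medskip
\emph{Necessity.} Let partial computable functions $f$ and $g$, defined on all false $\Sigma_2$-sentences, induce mutually inverse isomorphisms $I_T \to I_S$ and $I_S \to I_T$. For each $\Sigma_2$-sentence $\sigma$ define, by the fixed point lemma and uniformly in $\sigma$,
\begin{align*}
\psi_i &\;:=\; \text{``$f(\tau_i)$ is defined and true''} \qquad (i = 0, 1),\\
\delta_\sigma &\;:=\; (\psi_0 \lor \psi_1) \prec \sigma,\\
\tau_0 &\;:=\; \left(\sigma \preccurlyeq (\psi_0 \lor \psi_1)\right) \lor \left(\delta_\sigma \land \psi_1 \prec \psi_0\right),\\
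\tau_1 &\;:=\; \delta_\sigma \land \psi_0 \preccurlyeq \psi_1.
\end{align*}
If $\delta_\sigma$ were true, then for some $i$ the sentence $\psi_i$ would be true and $\tau_i$ false. This is impossible, since $f$ maps false sentences to false sentences. So $\delta := \exists \sigma\, \delta_\sigma$ is a false $\Sigma_2$-sentence.

Let $\sigma$ be false. Then $\tau_0$ and $\tau_1$ are false, and $T \vdash \sigma \to \tau_0 \lor \tau_1$. Hence in $L_S$ we have
$$
f(\sigma) \leq f(\tau_0) \lor f(\tau_1) \leq \psi_0 \lor \psi_1 \leq \sigma \lor \delta.
$$
Symmetrically, there is a false $\delta'$ such that $g(\sigma) \leq \sigma \lor \delta'$ in $L_T$ for all false $\sigma$. Applying $f$ gives $\sigma \leq f(\sigma) \lor f(\delta')$ in $L_S$. Thus, for the true $\Pi_2$-sentence $\pi_1 := \neg\delta \land \neg f(\delta')$,
$$
S + \pi_1 \vdash f(\sigma) \eqv \sigma \quad \text{for each false $\Sigma_2$-sentence } \sigma.
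$$

Each boolean combination of $\Sigma_2$-sentences is equivalent to a conjunction of implications $\sigma \to \tau$ with $\sigma, \tau \in \Sigma_2$. Suppose that $T \vdash \sigma \to \tau$. If $\tau$ is false, then so is $\sigma$, and applying $f$ gives $S + \pi_1 \vdash \sigma \to \tau$. If $\tau = \exists x\, \theta(x)$ is true, take a true instance $\theta(n)$. Then $\sigma \to \tau$ is logically equivalent to $\sigma \land \neg\theta(n) \to \tau \land \neg\theta(n)$, and the previous case applies.

So $S + \pi_1$ proves all boolean combinations of $\Sigma_2$-sentences that are provable in $T$. Obtain $\pi_2$ in the same way with $T$ and $S$ interchanged. Then $\pi = \pi_1 \land \pi_2$ is as required.
\end{proof}

\begin{corollary}\label{cor:hom}
The lattice $\cP_T$ is computably isomorphic to each of its upper cones.
\end{corollary}
\begin{proof}
The cone above the degree of $\pi$ is $\cP_{T + \pi}$, and Theorem \ref{th:iso} applies to $T$ and $T + \pi$.
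\end{proof}

Together the two theorems show that $\cP_T$ is not governed by the $\Pi_2$-theorems of $T$, although it is built from $\Pi_2$-sentences.

\begin{corollary}
Let $U$ be $\PA$ together with all $\Pi_2$-theorems of $\ZF$. Then
$$
\cP_\PA \cong \cP_U \not\cong \cP_\ZF,
$$
although $U$ has more provably total computable functions than $\PA$ and the same $\Pi_2$-theorems as $\ZF$.
\end{corollary}
\begin{proof}
Let $\pi$ be the true $\Pi_2$-sentence $\RFN_{\Sigma_1}(\ZF)$. Then $\PA + \pi$ proves all $\Pi_2$-theorems of $\ZF$, so $\PA + \pi$ and $U + \pi$ have the same theorems. Now apply Theorem \ref{th:iso} and Corollary \ref{cor:list}.
\end{proof}

We close with what remains open. Let $T = \PA + \Rfn(\PA)$. For a true $\Pi_2$-sentence $\pi$, the theory $T + \pi$ proves the consistency of $\PA + \pi$. So $\cP_T$ and $\cP_\PA$ are not computably isomorphic, by Theorem \ref{th:iso}. But $T^+$ and $\PA^+$ have the same theorems, so \eqref{eq:R} fails in both directions, by L\"ob's theorem for $[1]_\PA$.

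\begin{question}
Are $\cP_\PA$ and $\cP_{\PA + \Rfn(\PA)}$ isomorphic? More generally, are isomorphic lattices $\cP_T$ and $\cP_S$ always computably isomorphic?
\end{question}

Shavrukov \cite{Shav10} proved that the first-order theories of the lattices of $\Sigma_n$-sentences are not arithmetical. Our proof, however, does not produce a first-order sentence distinguishing two lattices $\cP_T$.

\begin{question}
Are $\cP_\PA$ and $\cP_\ZF$ elementarily equivalent?
\end{question}

Finally, Shafer \cite{Shaf17} asked the isomorphism question for the lattices $\cP_{T^+}$, which are closely related to the honest $\alpha$-elementary degrees. Our argument does not settle it. The order of $L_{T^+}$ is only r.e.\ in $0'$, so the proof of Proposition \ref{prop:cone} yields the bound $0'''$, and the machine of Section 4 can no longer approximate the isomorphism in the limit.

\end{document}
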